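# Competitive exclusion fails in the chemostat with mortality

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-standing conjecture states that in the chemostat with one nutrient, constant yields, increasing response functions and arbitrary removal rates, the species with the lowest break-even concentration excludes all others. We disprove it. Given any removal rates and a sufficiently small dilution rate, any prescribed set of at least two species can be the set of survivors on an attracting periodic orbit. The response functions are finite sums of Monod functions, so they are analytic, increasing and concave. Two species can have arbitrarily many attracting cycles, and three can coexist chaotically. In the opposite direction, we prove the conjecture for all increasing response functions when no removal rate exceeds the dilution rate.

## 1. Introduction

### The problem

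The classical chemostat [SW] is the system

$$
\dot S=D(S^0-S)-\sum_{i=1}^N f_i(S)x_i,\qquad \dot x_i=\big(f_i(S)-D_i\big)x_i . \tag{1}
$$

Here $S$ is the nutrient and $x_i$ is the biomass of species $i$, with the constant yields scaled to 1. The dilution rate $D$, the input concentration $S^0$ and the removal rates $D_i$ are positive constants. The response functions satisfy $f_i\in C^1[0,\infty)$, $f_i(0)=0$ and $f_i'>0$.

The *break-even concentration* $\lambda_i$ is the solution of $f_i(\lambda_i)=D_i$, or $\infty$ if there is none. Assume

$$
\lambda_1<S^0,\qquad \lambda_1<\lambda_i\quad(i\ge2). \tag{2}
$$

Linearization shows that the equilibrium $E_1=\big(\lambda_1,\,D(S^0-\lambda_1)/D_1,\,0,\dots,0\big)$ is locally asymptotically stable.

**Competitive exclusion conjecture.** *Under (2), every positive solution of (1) converges to $E_1$.*

### Previous results

The conjecture is known in the following cases.

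* All $D_i$ equal $D$. This is due to Hsu, Hubbell and Waltman [HHW] for *Monod functions* $aS/(b+S)$ with $a,b>0$, and to Armstrong and McGehee [AM] and Butler and Wolkowicz [BW] in general.
* The $D_i$ are arbitrary and all $f_i$ are Monod functions (Hsu [H]).
* The $D_i$ are arbitrary and the $f_i$ satisfy additional inequalities that provide a Lyapunov function (Wolkowicz and Lu [WL], with extensions by Sari and Mazenc [SM] and Sari [S1, S2]).
* The $D_i$ are close to $D$, where the required closeness depends on the other data (Wolkowicz and Xia [WX], Li [L]).

Fiedler and Hsu [FH] exclude periodic orbits under other inequalities. The general statement is contained in a conjecture of Wolkowicz and Lu (see the discussion in [S1]). It is recorded as open in [DLS, S1, RV], and [S1] notes that simulations had shown only exclusion.

Oscillatory coexistence was known for modified models, for instance with a self-reproducing resource [AM] or with variable yields [APW]. To my knowledge, no example was known for (1) under (2).

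### New results

A *Monod sum* is a finite, nonempty sum of Monod functions.

**Theorem A.** *Let $N\ge2$, let $D_1,\dots,D_N>0$, and let $J\subset\{1,\dots,N\}$ have at least two elements. For every sufficiently small $D>0$, with $S^0=D^{-1/2}$, there are Monod sums $f_1,\dots,f_N$ with the following properties.*

1. *$\lambda_1<\lambda_2<\dots<\lambda_N<S^0$.*
2. *There are Monod functions $\mu_i$ with $\mu_i\le f_i\le(1+CD)\mu_i$ on $[0,\infty)$, where $C$ is independent of $D$.*
3. *System (1) has a nonconstant periodic orbit on which $x_i>0$ for $i\in J$ and $x_i=0$ for $i\notin J$. Its $N$ nontrivial Floquet multipliers lie strictly inside the unit circle. In particular, it attracts a nonempty open set of positive initial data.*

So the conjecture is false already for two species with a common removal rate $D_1=D_2>D$. With $J=\{1,\dots,N\}$, any number of species coexist stably on one nutrient. With $1\notin J$, the predicted winner dies out.

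Properties 1 and 3 persist under small changes of the parameters and small $C^1$ changes of the $f_i$. Property 2 shows that the examples are arbitrarily close, in relative terms, to systems covered by Hsu's theorem.

The next result is an analogue for (1) of Smale's theorem [Sm] that competitive systems can have arbitrary dynamics.

**Theorem B.** *Let $N\ge2$ and $D_1,\dots,D_N>0$. Let $Y$ be a smooth vector field on $\mathbb R^N$ whose divergence is a nonpositive constant. Let $B$ be a closed ball and let $\delta>0$. There is $\gamma>0$ such that the following holds for all sufficiently small $D$, with $S^0=D^{-1/2}$.*

*There are Monod sums $f_i$ with properties 1 and 2, and a local cross-section of (1) in the open positive orthant, on which the first return map has the coordinate form*

$$
\xi\mapsto \xi+h\,\widetilde Y(\xi)\quad(\xi\in B),\qquad h=\gamma\sqrt D,\qquad \|\widetilde Y-Y\|_{C^1(B)}<\delta .
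$$

**Corollary C.** *Given any removal rates, for sufficiently small $D$ there are systems (1) with Monod sums and property 1 such that:*

1. *for $N=2$, there are at least $r$ attracting positive periodic orbits, where $r$ is prescribed in advance;*
2. *for $N=3$, a return map has a compact invariant set of positive topological entropy inside the open positive orthant.*

An upper bound on $D$ is necessary in these statements.

**Theorem D.** *Assume (2) and $f_i(\lambda_1)\le D$ for all $i$. Then every nonnegative solution with $x_1(0)>0$ converges to $E_1$. In particular, the conjecture holds for all increasing response functions whenever $\max_iD_i\le D$.*

### Method

The starting point for Theorem D is a device used by Perthame, Strugarek and Taing [PST] for selection models, following [PB]. They differentiate the equation for the scalar competition variable once more. This produces a damping term, a signed mean-square fitness term and a remainder. A one-sided bound on the remainder then controls oscillations. For (1), the corresponding identity is

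$$
\ddot S=-\Big(D+\sum_i f_i'(S)x_i\Big)\dot S-\sum_i\big(f_i(S)-D_i\big)^2x_i-\sum_iD_i\dot x_i. \tag{3}
$$

When $D_i\le D$, the last term can be absorbed by adding a correction to $\dot S$, and a one-sided argument gives Theorem D.

When $D\ll D_i$, we choose a scaling in which the last term dominates and acts as a restoring force. We then pass to relative abundances in which the common effect of the environment cancels, a step that resembles the replicator reduction of [PST]. The limit system is integrable. We show that small changes in the $f_i$ prescribe the slow drift of its integrals, subject only to a constraint on the divergence. Obtaining dynamics by realizing finite jets is an idea familiar from work of Poláčik [P] on parabolic equations.

## 2. Proof of Theorem D

Nonnegative solutions are bounded, because $m=S+\sum x_i$ satisfies $\dot m\le DS^0-\min(D,D_1,\dots,D_N)\,m$.

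Put $s=S-\lambda_1$ and $c_i=f_i(\lambda_1)$. Then $c_i\le D$ for all $i$, $c_1=D_1$, and $c_i<D_i$ for $i\geq 2$. Write $f_i(S)-c_i=a_i(t)s$, where $a_i=\int_0^1f_i'(\lambda_1+\sigma s)\,d\sigma>0$. Define the corrected derivative

$$
p=\dot S+s\sum_i a_ix_i=D(S^0-S)-\sum_i c_ix_i .
$$

Differentiating the last expression gives

$$
\begin{aligned}
\dot s&=-\Big(\sum_i a_ix_i\Big)s+p,\\
\dot p&=\Big(\sum_i(D-c_i)a_ix_i\Big)s-Dp+\sum_i c_i(D_i-c_i)x_i .
\end{aligned}
$$

Along a given solution, this is a linear system for $(s,p)$ with nonnegative off-diagonal coefficients and a nonnegative source. Hence the quadrant $\{s\ge0,\ p\ge0\}$ is forward invariant.

If $S$ reaches $\lambda_1$ from below, then at that moment $s=0$ and $p=\dot S\ge0$, so $S\ge\lambda_1$ from then on. Therefore either $S\ge\lambda_1$ for all large $t$, or $S<\lambda_1$ for all large $t$. In both cases $x_1$ is eventually monotone, so it has a limit $x_1^\infty$.

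Suppose $x_1^\infty=0$. Then we are in the second case, so $\dot x_i\le(c_i-D_i)x_i$ eventually, and $x_i\to0$ for $i\ge2$ as well. This forces $S\to S^0>\lambda_1$, a contradiction.

Thus $x_1^\infty>0$. Since $\ddot x_1$ is bounded, $\dot x_1\to0$, and so $S\to\lambda_1$. Consequently $x_i\to0$ for $i\ge2$. The equation for $S$ then gives $x_1^\infty=D(S^0-\lambda_1)/D_1$. ∎

## 3. The limit of small dilution

### Scaling

Fix positive numbers $k_1,\dots,k_N$ that are linearly independent over $\mathbb Q$, and put $\kappa_i=k_i/D_i$. Let $\mathcal V$ be the real linear span of the functions $S/(b+S)$, $b>0$. For $\psi_1,\dots,\psi_N\in\mathcal V$ and $\varepsilon>0$, set

$$
D=\varepsilon^2,\qquad S^0=\frac1\varepsilon,\qquad
f_i=\mu_i+\varepsilon^2k_i\psi_i,\qquad
\mu_i(S)=\frac{D_i(1+\varepsilon\kappa_i)S}{\varepsilon\kappa_i+S}. \tag{4}
$$

The $\psi_i$ will always be fixed before $\varepsilon$ is sent to 0.

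If the $\psi_i$ are Monod sums, so are the $f_i$. Property 2 then holds, because $0\le\psi_i\le C'S/(1+S)$ for some constant $C'$, while $\mu_i\ge D_iS/(1+S)$ for small $\varepsilon$.

We have $f_i-D_i=\varepsilon k_i g_i^\varepsilon$, where

$$
g_i^\varepsilon(S)=\frac{S-1}{S+\varepsilon\kappa_i}+\varepsilon\psi_i(S)=g(S)+\varepsilon\theta_i(S)+O(\varepsilon^2),
$$

$$
g(S)=1-\frac1S,\qquad \theta_i(S)=\psi_i(S)-\kappa_i\frac{S-1}{S^2}.
$$

The expansion holds with all derivatives on compact subsets of $(0,\infty)$. By the implicit function theorem,

$$
\lambda_i=1-\varepsilon\psi_i(1)+O(\varepsilon^2). \tag{5}
$$

So property 1 holds for small $\varepsilon$ if $\psi_1(1)>\dots>\psi_N(1)$.

In the variables $\tau=\varepsilon t$ and $X_i=D_ix_i/\varepsilon$, system (1) becomes exactly

$$
\frac{dS}{d\tau}=1-\sum_jX_j-\varepsilon\Big(S+\sum_j\kappa_jg_j^\varepsilon(S)X_j\Big),\qquad
\frac{dX_i}{d\tau}=k_ig_i^\varepsilon(S)X_i. \tag{6}
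$$

On compact subsets of $\{S>0\}$, this vector field is smooth in $\varepsilon$ through $\varepsilon=0$.

### The system at $\varepsilon=0$

Let $G(S)=S-1-\ln S$, so that $G'=g$. On the open positive orthant define

$$
q=G(S)+\sum_j\frac{X_j}{k_j},\qquad I_i=q-\frac{\ln X_i}{k_i}.
$$

The $I_i$ have the form of Hsu's Lyapunov function [H]. At $\varepsilon=0$,

$$
\frac{dq}{d\tau}=g\Big(1-\sum_j X_j\Big)+g\sum_j X_j=g,
$$

so every $I_i$ is a first integral.

The level set of $I=(I_1,\dots,I_N)$ is parametrized through $X_j=e^{k_j(q-I_j)}$ by the plane curve $\Gamma_I=\{H_I=0\}$, where

$$
H_I(S,q)=G(S)+U_I(q),\qquad U_I(q)=\sum_j\frac{e^{k_j(q-I_j)}}{k_j}-q .
$$

The motion on this curve is Hamiltonian:

$$
\frac{dS}{d\tau}=-\partial_qH_I,\qquad \frac{dq}{d\tau}=\partial_SH_I.
$$

Both $G$ and $U_I$ are strictly convex and tend to $+\infty$ at the ends of their domains, and $\min G=G(1)=0$. Let

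$$
\mathcal I=\{I\in\mathbb R^N:\min U_I<0\}.
$$

This set is open, and it contains $I$ when all $I_j$ are large. For $I\in\mathcal I$, the curve $\Gamma_I$ is a smooth closed convex curve, traversed counterclockwise in the $(S,q)$-plane.

The corresponding periodic orbit meets

$$
\Sigma=\Big\{S=1,\ X_j>0,\ \sum_jX_j<1\Big\}
$$

transversally and exactly once per period, at the smaller root of $U_I$. Hence $I:\Sigma\to\mathcal I$ is a diffeomorphism. We use it as a coordinate system on $\Sigma$.

### The return map

On any compact subset of $\mathcal I$, the first return map $P_\varepsilon$ of (6) to $\Sigma$ is defined for small $|\varepsilon|$. It is smooth in $(I,\varepsilon)$, and $P_0=\mathrm{id}$. Thus

$$
P_\varepsilon(I)=I+\varepsilon M(I)+O(\varepsilon^2)\quad\text{in }C^1 \tag{7}
$$

for a smooth vector field $M$ on $\mathcal I$.

Write $\partial_j=\partial/\partial I_j$. For a smooth function $\theta$ on $(0,\infty)$ and a vector field $A=(A_1,\dots,A_N)$, define

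$$
\Omega[\theta](I)=\iint_{H_I<0}\theta(S)\,dS\,dq,\qquad (LA)_i=\sum_j\partial_j(A_j-A_i).
$$

By antisymmetry in $i$ and $j$, we have $\operatorname{div}LA=0$.

**Lemma 1.** *There is a smooth field $M^0$, independent of the $\psi_i$ and with $\operatorname{div}M^0<0$, such that*

$$
M=M^0+L\big(\Omega[\psi_1],\dots,\Omega[\psi_N]\big).
$$

*In particular, adding the same function to all the $\psi_i$ does not change $M$.*

*Proof.* Along solutions of (6),

$$
\begin{aligned}
\frac{dI_i}{d\tau}&=g\frac{dS}{d\tau}+\sum_jg_j^\varepsilon X_j-g_i^\varepsilon\\
&=\varepsilon\Big[-g\Big(S+g\sum_j\kappa_jX_j\Big)+\sum_j\theta_jX_j-\theta_i\Big]+O(\varepsilon^2).
\end{aligned}
$$

So $M_i(I)$ is the integral of the bracket over one period of $\Gamma_I$.

On $\Gamma_I$, the element $d\tau$ is arc length divided by $|\nabla H_I|$. Also $\partial_jH_I=-X_j$. The formula for differentiating an integral over a moving domain therefore gives

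$$
\partial_j\Omega[\theta]=\oint_{\Gamma_I}\theta(S)X_j\,d\tau .
$$

Since $\oint\theta(S)(1-\sum_jX_j)\,d\tau=\oint\theta(S)\,dS=0$, it follows that

$$
\oint_{\Gamma_I}\theta(S)\,d\tau=\sum_j\partial_j\Omega[\theta]. \tag{8}
$$

Hence $M_i=-W+\sum_j\partial_j\Omega[\theta_j-\theta_i]$, where, by $dq=g\,d\tau$ and Green's formula,

$$
W(I)=\oint_{\Gamma_I}\Big(S+g\sum_j\kappa_jX_j\Big)dq=\iint_{H_I<0}\Big(1+S^{-2}\sum_j\kappa_je^{k_j(q-I_j)}\Big)dS\,dq .
$$

As $\theta_i-\psi_i$ does not depend on the $\psi_j$, this is the stated decomposition, with $\operatorname{div}M^0=-\sum_i\partial_iW$.

Let $\mathbf 1=(1,\dots,1)$. We have $H_{I+s\mathbf 1}(S,q+s)=H_I(S,q)-s$. So $W(I+s\mathbf 1)$ is the integral of the last integrand above over $\{H_I<s\}$. Differentiating at $s=0$ gives

$$
\sum_i\partial_iW=\oint_{\Gamma_I}\Big(1+S^{-2}\sum_j\kappa_jX_j\Big)d\tau>0. \qquad ∎
$$

## 4. Prescribing the field $M$

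Fix $I^*\in\mathcal I$. The main step is to show that a function $\psi$ of one variable controls all the derivatives, up to any fixed order, of the function $\Omega[\psi]$ of $N$ variables.

**Lemma 2.** *For every $n\ge1$, the linear map*

$$
\mathcal V\ni\psi\longmapsto\Big(\psi(1),\ \big(\partial^\alpha\Omega[\psi](I^*)\big)_{1\le|\alpha|\le n}\Big)
$$

*is surjective.*

*Proof.* Use the coordinates $z_j=e^{-k_jI_j}/k_j$, in which $U(q)=\sum_jz_je^{k_jq}-q$. Let $z^*$ correspond to $I^*$. The derivatives of orders $1,\dots,n$ in the two coordinate systems are related by an invertible linear map. It therefore suffices to show that if the functional

$$
\Lambda(\psi)=p_0\psi(1)+\sum_{1\le|\alpha|\le n}p_\alpha\,\partial_z^\alpha\Omega[\psi](z^*)
$$

vanishes on $\mathcal V$, then all its coefficients are zero.

*Step 1: $\Lambda$ vanishes on all smooth functions.* For $I$ near $I^*$, the domains $\{H_I\le0\}$ are the images of a fixed domain under a smooth family of diffeomorphisms. Differentiating under the integral shows that $\Lambda$ is continuous for the norm of $C^n(K)$, for some compact interval $K\subset(0,\infty)$.

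For $b>\max K$, the series

$$
\frac S{b+S}=\sum_{l\ge1}(-1)^{l-1}b^{-l}S^l
$$

converges in $C^n(K)$. Applying $\Lambda$ gives a power series in $1/b$ that vanishes identically, so $\Lambda(S^l)=0$ for all $l\ge1$. These monomials span a dense subspace of $C^n(K)$, as one sees by approximating $\psi(S)/S$ by polynomials.

*Step 2: an identity between two roots.* Let $u_0=\min U_{I^*}<0$. For $u>\min U$, let $q_-(u,z)<q_+(u,z)$ be the two solutions of $U(q)=u$. They are real analytic in $(u,z)$.

Define $S_+>1$ by $G(S_+)=-u_0$. For $\psi\in C_c^\infty(1,S_+)$ and $z$ near $z^*$,

$$
\Omega[\psi](z)=\int\psi(S)\,(q_+-q_-)\big(-G(S),z\big)\,dS .
$$

Since $\Lambda(\psi)=0$ for all such $\psi$, we obtain

$$
\sum_\alpha p_\alpha\partial_z^\alpha q_+(u,z^*)=\sum_\alpha p_\alpha\partial_z^\alpha q_-(u,z^*) \tag{9}
$$

for $u_0<u<0$. By analyticity, (9) holds for all $u>u_0$.

*Step 3: computing the derivatives.* Put $F_0(q)=q$, and $F_\beta(q)=e^{\beta q}/\beta$ for $\beta>0$. On either branch $q=q_\pm$, implicit differentiation gives $\partial_uq=1/U'(q)$ and $\partial_{z_j}q=-e^{k_jq}/U'(q)$. Hence

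$$
\partial_{z_j}F_\beta(q)=-\partial_uF_{\beta+k_j}(q).
$$

As $\partial_u$ commutes with $\partial_{z_j}$, induction gives

$$
\partial_z^\alpha q=(-\partial_u)^{|\alpha|}F_{\alpha\cdot k}(q).
$$

At $z=z^*$ and on both branches, $-\partial_u$ acts on functions of $q$ as the operator

$$
T=\frac1{V}\frac d{dq},\qquad V(q)=1-\sum_jk_jz_j^*e^{k_jq}.
$$

Thus (9) reads

$$
R\big(q_+(u,z^*)\big)=R\big(q_-(u,z^*)\big)\quad(u>u_0),\qquad R=\sum_\alpha p_\alpha T^{|\alpha|}F_{\alpha\cdot k}. \tag{10}
$$

For $m\ge1$ we have

$$
T^mF_\beta=\frac{e^{\beta q}Q_{m,\beta}}{V^{2m-1}}, \tag{11}
$$

where $Q_{m,\beta}$ is a polynomial in $e^{k_1q},\dots,e^{k_Nq}$ with constant term $\beta^{m-1}$. This follows from $Q_{1,\beta}=1$ and the recursion

$$
Q_{m+1,\beta}=(\beta Q_{m,\beta}+Q_{m,\beta}')V-(2m-1)Q_{m,\beta}V',
$$

in which primes denote $d/dq$.

*Step 4: letting $u\to\infty$.* Suppose some $p_\alpha$ with $|\alpha|\geq1$ is nonzero. By rational independence, the numbers $\alpha\cdot k$ are distinct. Let $\beta=\alpha\cdot k>0$ be the smallest one with $p_\alpha\ne0$. By (11),

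$$
R(q)\sim p_\alpha\beta^{|\alpha|-1}e^{\beta q}\qquad(q\to-\infty).
$$

In particular, $V^{2n-1}R$ is a finite linear combination of real exponentials that is not identically zero. As $q\to+\infty$, its term with the largest exponent dominates. So there is a constant $C>0$ with $|R(q)|\ge e^{-Cq}$ for all large $q$.

As $u\to+\infty$, we have $q_-=-u+o(1)$, while $q_+\to+\infty$ with $q_+=O(\ln u)$. Hence $|R(q_-)|=O(e^{-\beta u})$, whereas $|R(q_+)|\ge u^{-C'}$ for some $C'$. This contradicts (10).

So $p_\alpha=0$ for all $|\alpha|\geq1$, and then $p_0=0$ too. ∎

**Lemma 3.** *Let $N\ge2$. Every divergence-free polynomial vector field $Z(y)$ on $\mathbb R^N$ of degree at most $m$ equals $L\Pi$ for some polynomial field $\Pi$ of degree at most $m+1$.*

*Proof.* Put $\partial=\sum_j\partial_j$, so that $(L\Pi)_i=\operatorname{div}\Pi-\partial\Pi_i$.

Choose a polynomial field $A$ of degree at most $m+1$ with $\partial A=-Z$. Then $\partial\operatorname{div}A=0$, so $\operatorname{div}A$ is a polynomial in the variables $y_1-y_N,\dots,y_{N-1}-y_N$. Let $b$ be a polynomial in these variables, of degree at most $m+1$, whose derivative in the first of them is $\operatorname{div}A$. Then $\partial b=0$ and $\partial_1b=\operatorname{div}A$.

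The field $\Pi=A-(b,0,\dots,0)$ satisfies $\operatorname{div}\Pi=0$ and $\partial\Pi=-Z$. Hence $L\Pi=Z$. ∎

**Proposition 4.** *Let $N\ge2$, and let $Y$ be a polynomial field with constant negative divergence. Put $\gamma=\operatorname{div}M^0(I^*)/\operatorname{div}Y>0$. For each $\eta\in(0,1]$ there are Monod sums $\psi_1,\dots,\psi_N$ with $\psi_i(1)-\psi_j(1)=j-i$ such that the fields*

$$
Y_\eta(\xi)=\frac1{\gamma\eta}M(I^*+\eta\xi)
$$

*have the same value and derivative as $Y$ at $\xi=0$, and converge to $Y$ in $C^1$ on compact sets as $\eta\to0$.*

*Proof.* Let $m\ge1$ be the degree of $Y$. Define

$$
Z_\eta(y)=\gamma\eta\,Y(y/\eta)-M^0(I^*)-dM^0(I^*)\,y .
$$

By the choice of $\gamma$, this polynomial field is divergence-free. Its degree is at most $m$, and its coefficients are $O(\eta^{1-m})$.

By Lemma 3, $Z_\eta=L\Pi$ with $\deg\Pi\le m+1$. By Lemma 2, there are $\psi_i\in\mathcal V$ with $\psi_i(1)=-i$ such that $\Omega[\psi_i](I^*+y)$ and $\Pi_i(y)$ have the same derivatives of orders $1,\dots,m+1$ at $y=0$. We make both choices using fixed linear right inverses. The $\psi_i$ then lie in a fixed finite-dimensional subspace of $\mathcal V$ and have norm $O(\eta^{1-m})$.

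By Lemma 1 and Taylor's theorem,

$$
M(I^*+y)=\gamma\eta\,Y(y/\eta)+\rho_\eta(y),
$$

where, on a fixed neighbourhood of $0$ and with $C$ independent of $\eta$,

$$
|\rho_\eta(y)|\le C\big(|y|^2+\eta^{1-m}|y|^{m+1}\big),\qquad
|d\rho_\eta(y)|\le C\big(|y|+\eta^{1-m}|y|^{m}\big).
$$

Setting $y=\eta\xi$ shows that $Y_\eta-Y$ vanishes at $0$ together with its derivative, and is $O(\eta)$ in $C^1$ on compact sets.

Finally, add to all the $\psi_i$ one common Monod sum, chosen so that all their coefficients become positive. This changes neither $M$ nor the differences $\psi_i(1)-\psi_j(1)$. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem A

*Choice of the functions.* Apply Sections 3 and 4 to the invariant subsystem formed by the species in $J$. Proposition 4 with $Y(\xi)=-\xi$ gives functions $\psi_j$ for $j\in J$, with $\psi_j(1)$ strictly decreasing in $j$, such that

$$
M(I^*)=0,\qquad dM(I^*)=-\gamma\,\mathrm{Id}.
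$$

Fix $j_0\in J$. By Lemma 2 with $n=1$ and by (8), the two numbers $\psi(1)$ and $\oint_{\Gamma_{I^*}}\psi\,d\tau$ can be prescribed independently for $\psi\in\mathcal V$. So we can choose $\psi_i\in\mathcal V$ for $i\notin J$ such that $\psi_1(1)>\dots>\psi_N(1)$ and

$$
\oint_{\Gamma_{I^*}}(\theta_i-\theta_{j_0})\,d\tau=-1\qquad(i\notin J). \tag{12}
$$

Add a common Monod sum to all $N$ functions so that each becomes a Monod sum. This preserves all the conditions above. Define the $f_i$ by (4). Properties 1 and 2 hold for small $\varepsilon$, as shown in Section 3.

*The periodic orbit.* The map $(P_\varepsilon(I)-I)/\varepsilon$ extends smoothly to $\varepsilon=0$, where it equals $M(I)$. The implicit function theorem gives a fixed point $I_\varepsilon=I^*+O(\varepsilon)$ of $P_\varepsilon$, and

$$
dP_\varepsilon(I_\varepsilon)=(1-\gamma\varepsilon)\,\mathrm{Id}+O(\varepsilon^2).
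$$

For small $\varepsilon>0$ this matrix has norm less than 1. The subsystem therefore has a nonconstant positive periodic orbit whose $|J|$ nontrivial multipliers lie strictly inside the unit circle.

*The absent species.* The variational equation of the full system along this orbit is block triangular. The remaining multipliers are $\exp\big(k_i\oint g_i^\varepsilon\,d\tau\big)$ for $i\notin J$, with the integral taken over one period.

Since $X_{j_0}$ is positive and periodic, $\oint g_{j_0}^\varepsilon\,d\tau=0$. By (12),

$$
\oint g_i^\varepsilon\,d\tau=\oint(g_i^\varepsilon-g_{j_0}^\varepsilon)\,d\tau=-\varepsilon+O(\varepsilon^2)<0 .
$$

So these multipliers lie in $(0,1)$, which proves property 3. ∎

### Proof of Theorem B

Write $Y=Y_0-a\xi$ with $a\ge0$ and $\operatorname{div}Y_0=0$. By the Poincaré lemma, $(Y_0)_i=\sum_j\partial_jA_{ij}$ for a smooth antisymmetric matrix $A$. Approximate $A$ in $C^2(B)$ by an antisymmetric polynomial matrix, and increase $a$ slightly. This reduces the theorem to the case where $Y$ is polynomial with constant negative divergence.

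In Proposition 4, fix $\eta$ so small that $I^*+\eta B\subset\mathcal I$ and $\|Y_\eta-Y\|_{C^1(B)}<\delta/2$. Define the $f_i$ by (4). They have properties 1 and 2 for small $\varepsilon$.

In the coordinate $\xi=(I-I^*)/\eta$, the return map (7) becomes

$$
\xi\mapsto\xi+\gamma\varepsilon\big(Y_\eta(\xi)+O(\varepsilon)\big),
$$

with the error measured in $C^1(B)$. It remains to take $\varepsilon=\sqrt D$ small. ∎

## 6. Proof of Corollary C

### Part 1

The field

$$
Y(\xi)=\big(-\sin\xi_1,\ -(2-\cos\xi_1)\xi_2\big)
$$

has divergence $-2$. It vanishes at the points $(2\pi l,0)$, $l\in\mathbb Z$, with derivative $-\mathrm{Id}$.

Apply Theorem B with a ball containing $r$ of these points in its interior. For small $\delta$, the field $\widetilde Y$ has a zero near each of them, with derivative near $-\mathrm{Id}$. For small $h$, these zeros are attracting fixed points of the first return map. Distinct fixed points give distinct periodic orbits.

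### Part 2

We use the standard path-crossing argument for topological horseshoes (compare [KY]).

*A divergence-free field with a horseshoe.* Let $Q=[-1,1]^2$ and $Q_\pm=\{w\in Q:|w_1\mp\frac12|\le\frac14\}$. Define

$$
\Phi(w)=\big(8(w_1\mp\tfrac12),\ \pm\tfrac12+\tfrac18w_2\big)\qquad(w\in Q_\pm).
$$

The two rectangles can be carried to their images by area-preserving affine motions that keep them disjoint: separate them vertically, stretch them, and translate them into place. Each motion is generated by a time-dependent Hamiltonian. Cut these Hamiltonians off near the moving rectangles and add them. This gives a smooth Hamiltonian $\mathcal H(w,\varphi)$, compactly supported in $w$ and $2\pi$-periodic in $\varphi$, whose time-$2\pi$ map equals $\Phi$ on $Q_\pm$.

Let $\chi(w)$ be smooth, compactly supported, and equal to 1 on an open disc containing all the moving rectangles. In cylindrical coordinates $(\varrho,\varphi,\zeta)$ on $\mathbb R^3$, put $w=(\zeta,\varrho^2/2-C)$. Take $C$ so large that the supports of $\chi$ and $\mathcal H$ avoid the axis. Euclidean volume is $dw_1\,dw_2\,d\varphi$, so

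$$
Y:\qquad \dot\varphi=\chi(w),\qquad \dot w=(\partial_{w_2}\mathcal H,\,-\partial_{w_1}\mathcal H)
$$

is a smooth, compactly supported, divergence-free field on $\mathbb R^3$.

*Interpolating the return map.* Apply Theorem B to $Y$, with a ball $B$ containing its support in the interior. Call the return map $P$. Join successive iterates of $P$ by segments, each traversed in time $h$. The velocity of the resulting polygon differs from $Y$ by $O(\delta+h)$.

For small $\delta$ and $h$, Gronwall's inequality gives the following. If a polygon crosses the half-plane $\varphi=0$ at $w\in Q_\pm$, then it stays in the interior of $B$, with $\frac12\le\dot\varphi\le2$, until its next crossing. That crossing lies within $\frac18$ of $\Phi(w)$. Because $\varphi$ increases strictly, these crossing points depend continuously on the initial point.

*All itineraries occur.* Take initial points on the segment $[-1,1]\times\{0\}$ in the half-plane $\varphi=0$. Call a compact subinterval *$l$-good* if its $l$-th crossing points trace a path in $Q$ joining the two vertical sides. The whole segment is $0$-good.

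Given an $l$-good interval and a sign, pass to a subinterval on which this path lies in the corresponding $Q_\pm$ and joins its vertical sides. The next crossing points then satisfy $|w_2|\le\frac34$, and $w_1$ takes values both below $-1$ and above $1$. So this subinterval contains an $(l+1)$-good interval.

By taking nested intervals, we find for every sequence of signs $(\sigma_l)_{l\ge0}$ an orbit that stays in $B$ and whose $l$-th crossing lies in $Q_{\sigma_l}$ for all $l$.

*Entropy.* Suppose two of these orbits stay within distance $\rho$ of each other for $\lceil4\pi n/h\rceil$ iterates. Then their polygons stay $\rho$-close up to time $4\pi n$. Since $\dot\varphi\ge\frac12$, their first $n$ crossings are $O(\rho)$-close, uniformly in $n$. As $Q_+$ and $Q_-$ are at distance $\frac12$, for a small fixed $\rho$ their first $n$ signs agree.

Hence there are $2^n$ orbits that are pairwise $\rho$-separated within $\lceil4\pi n/h\rceil$ iterates. Let $K$ be the compact set of points whose forward orbit stays in $B$. The topological entropy of $P$ on $K$ is then at least $h\ln2/(4\pi)>0$. It equals the entropy on the compact invariant set $\bigcap_{n\geq0}P^n(K)$. ∎

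## 7. What remains open

For fixed removal rates, exclusion holds for all increasing response functions when $D\ge\max_iD_i$, and it fails for suitable concave ones when $D$ is small. We do not locate the threshold between these regimes, and our smallness condition on $D$ is not explicit. We also do not claim that the chaotic set in Corollary C is an attractor.
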